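\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\veps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\newcommand{\bJ}{\mathbf J}

\title{The complexity of computing the HV distance between signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The HV distance compares signals through horizontal and vertical deformations. It is defined by a nonconvex minimization problem, for which existing algorithms offer only local guarantees. We show that for arbitrary signals with $n$ samples and bounded $L^2$ norm, the distance and a globally near-optimal path can be computed to accuracy $\delta$ in time $n^6\exp(C\log^2(1/\delta))$. The algorithm rests on the time analyticity of particle trajectories, which we prove for all $L^2$ signals. We also give a matching conditional lower bound, for all parameters with $\lambda^2\ne4\kappa\veps$. Replacing the exponent $2$ by $\alpha<2$ would solve satisfiability in $N$ variables in time $2^{N^{\alpha/2+o(1)}}$, and a running time polynomial in $n$ and $1/\delta$ would imply $\mathrm{FPT}=\mathrm W[1]$.
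\end{abstract}

\maketitle

\section{Introduction}
Han, Slep\v cev and Yang \cite{HSY} proposed comparing one-dimensional signals by the metamorphosis metric of Miller, Trouv\'e and Younes \cite{MY,TY05}, which they call the HV metric. Two signals $f_0,f_1\in L^2(0,1)$ are joined by weak solutions of
\[
\partial_tf+v\,\partial_xf=z,\qquad v(0,\cdot)=v(1,\cdot)=0,\qquad f(\cdot,0)=f_0,\quad f(\cdot,1)=f_1,
\]
and for parameters $\kappa,\veps>0$ and $\lambda\ge0$ their distance is given by
\begin{equation}\label{eq:action}
d_{HV}^2(f_0,f_1)=\min_{(f,v,z)}\ \frac12\int_0^1\!\!\int_0^1\kappa v^2+\lambda v_x^2+\veps v_{xx}^2+z^2\dd x\dd t .
\end{equation}
The metric accepts signed and discontinuous signals, and it has since been used as a misfit in full-waveform inversion \cite{NY,ZNY}.

Unlike the Wasserstein distance, \eqref{eq:action} is not known to have a tractable convex formulation. The scheme of \cite{HSY} decreases the action, but its limit depends on the initialization. It is therefore restarted from several matchings of prominent peaks, with no guarantee that the result is close to $d_{HV}$. Here we ask whether the global minimum can be computed efficiently.

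We fix the parameters and consider step functions on $n$ equal cells with bounded $L^2$ norm. No regularity is assumed. Theorem \ref{th:alg} gives a deterministic algorithm that finds $d_{HV}$ to accuracy $\delta$, together with a path of nearly minimal action, in time
\[
n^6\exp\big(C\log^2(1/\delta)\big).
\]
In particular, for $\delta\ge n^{-O(1)}$ the problem is not NP-hard unless NP has quasi-polynomial algorithms. The algorithm is dynamic programming in the \emph{space} variable, and its state at $x$ is the whole trajectory of the particle that starts at $x$. We prove in Theorem \ref{th:analytic} that trajectories are uniformly analytic in time, however rough the signals are. Hence $O(\log^2(1/\delta))$ bits describe one of them.

The squared logarithm turns out to be intrinsic. Theorem \ref{th:hard} embeds any polynomial-time nondeterministic computation with $N$ bits of memory into a pair of signals with $\log(n/\delta)=O(\sqrt N\log N)$. Under the complexity assumptions spelled out in Corollary \ref{cor:hard}, no algorithm is polynomial in $n$ and $1/\delta$, and the exponent $2$ cannot be lowered.

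These are results about worst-case complexity. The constant $C$ may be very large, and we do not propose the algorithm as a practical replacement for that of \cite{HSY}. The lower bound leaves out the case $\lambda^2=4\kappa\veps$.

\subsection{Literature review.}
Metamorphoses are usually computed by local methods: shooting \cite{MTY}, descent for a variational time discretization \cite{BER}, or alternating minimization \cite{HSY,NY,ZNY}. Global algorithms for matching in one dimension go back to dynamic time warping \cite{SC}. They exist for first-order elastic distances \cite{TY00,LRK} and for continuous dynamic time warping \cite{BNW}. In those problems the cost is a local functional of a single warping map. In \eqref{eq:action} one optimizes over a path of maps, and no such reduction is known. For images, a discrete elastic matching problem is NP-complete \cite{KU}. We know of no earlier global complexity bound, upper or lower, for the HV distance.

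Viewing a geodesic equation as an ordinary differential equation for the flow map is due to Ebin and Marsden \cite{EM}. It yields analyticity for Sobolev metrics on circle diffeomorphisms \cite{KLT} and for ideal fluids \cite{Sh}. We apply this method to minimizers with $L^2$ endpoints, for which the Eulerian equations of \cite[Section 3.1]{HSY} are not available. That bounded analytic functions have entropy $\log^2(1/\delta)$ is classical \cite{KT}. Our lower bound derives quantitative approximation from unique continuation by duality, as in \cite{RS}. Reductions of size about $2^{\sqrt N}$ are a known route to quasi-polynomial lower bounds \cite{AIM}.

Such bounds are customarily stated under the exponential time hypothesis \cite{IP}. A refutation of that hypothesis has recently been claimed (see \cite[footnote 1]{HWZ}), and we have not examined it. We therefore state an unconditional reduction, whose consequences assert more than the failure of the hypothesis.

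\subsection{Outline}
Section \ref{sec:geo} rewrites the action in Lagrangian variables and proves analyticity. Section \ref{sec:alg} contains the algorithm. Section \ref{sec:hard} proves the lower bound and uses only Section \ref{sec:lagr}. Throughout, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\kappa,\lambda,\veps$ and on the bound $M$ below.

\section{Properties of geodesics.}\label{sec:geo}

\subsection{The action in Lagrangian variables.}\label{sec:lagr}
Equip $V=H^2(0,1)\cap H^1_0(0,1)$ with $\|u\|_V^2=\int\kappa u^2+\lambda u_x^2+\veps u_{xx}^2$. Let $\cV=L^2(0,1;V)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For $v\in\cV$ with flow $\Phi$, set
\[
p=\Phi_x,\qquad\psi=\Phi(\cdot,1),\qquad w(x)=\int_0^1\frac{\dd t}{p(x,t)} .
\]
We use the following facts from \cite[Sections 2 and 3.1]{HSY}. The minimum in \eqref{eq:action} is attained, $d_{HV}$ is a metric, and $d_{HV}(f_0,f_1)\le\|f_0-f_1\|_{L^2}$. For fixed $v$, the optimal $z$ and $f$ are
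\begin{equation}\label{eq:zf}
z(\Phi,t)=\frac{z_0}{p},\qquad f(\Phi,t)=f_0+z_0\int_0^t\frac{\dd s}{p},\qquad\text{where } z_0=\frac{f_1\circ\psi-f_0}{w}.
\end{equation}
Consequently
\begin{equation}\label{eq:E}
E:=2d_{HV}^2(f_0,f_1)=\min_{v\in\cV}\cE(v),\qquad \cE(v)=\|v\|^2+\int_0^1\frac{(f_1\circ\psi-f_0)^2}{w}\dd x .
\end{equation}

Suppose $\|f_0\|_{L^2},\|f_1\|_{L^2}\le M$, so that $\|v\|^2\le E\le4M^2$ for a minimizer. Since $\partial_t\log p=v_x\circ\Phi$ and $\partial_t(p_x/p)=p\,v_{xx}\circ\Phi$, we have
\begin{equation}\label{eq:apriori}
C^{-1}\le p\le C,\qquad\|\Phi-\id\|_{H^1(0,1;V)}\le C,\qquad\|z_0\|_{L^2}\le C .
\end{equation}
Conversely, let $\Phi\in\id+H^1(0,1;V)$ satisfy $\Phi(\cdot,0)=\id$ and $\Phi_x>0$ on $[0,1]^2$. It is then the flow of $v=\Phi_t\circ\Phi^{-1}\in\cV$, and we call it \emph{admissible}. A change of variables gives $\|v(t)\|_V^2=\gamma_\Phi(\Phi_t,\Phi_t)$, where
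\begin{equation}\label{eq:gamma}
\gamma_\phi(u,u)=\int_0^1\kappa u^2\phi_x+\lambda\frac{u_x^2}{\phi_x}+\frac{\veps}{\phi_x}\Big[\Big(\frac{u_x}{\phi_x}\Big)_x\Big]^2\dd x .
\end{equation}

\subsection{Analyticity of geodesics.}
\begin{theorem}\label{th:analytic}
There are $c,C>0$ with the following property. Whenever $\|f_0\|_{L^2},\|f_1\|_{L^2}\le M$, the flow $t\mapsto\Phi(\cdot,t)$ of every minimizer extends holomorphically to $\{t\in\mathbb C:\operatorname{dist}(t,[0,1])<c\}$, with values in the ball of radius $C$ of $H^2(0,1;\mathbb C)$.
\end{theorem}

\begin{proof}
Let $\mathsf A(\phi):V\to V^*$ be the operator of the form $\gamma_\phi$, and let $\pi=\mathsf A(\Phi)\Phi_t$. Variations of $\Phi$ in $C_c^\infty((0,1);V)$ leave $\psi$ unchanged, so no derivative falls on the signals. They give, in the sense of distributions in $t$,
\begin{equation}\label{eq:ham}
\Phi_t=\mathsf A(\Phi)^{-1}\pi,\qquad 2\pi_t(u)=(D_\phi\gamma_\Phi[u])(\Phi_t,\Phi_t)+\int_0^1z_0^2\frac{u_x}{\Phi_x^2}\dd x\quad\text{for } u\in V .
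\end{equation}
By \eqref{eq:apriori}, $\|\pi_t\|_{V^*}\le C(1+\|\Phi_t\|_V^2)$. Thus $\pi$ is bounded in $W^{1,1}(0,1;V^*)$, and $(\Phi,\pi)$ is a continuous and uniformly bounded solution of the autonomous system \eqref{eq:ham}.

Fix $t_0\in[0,1]$. Since $H^1(0,1)$ is a Banach algebra and $\Phi_x\ge C^{-1}$, the map $\phi\mapsto1/\phi_x\in H^1$ is holomorphic and bounded on a complex ball of fixed radius about $\Phi(\cdot,t_0)$. By \eqref{eq:gamma}, so is $\mathsf A$. At the center, $\gamma_\phi(u,u)=\|u\circ\phi^{-1}\|_V^2\ge c\|u\|_V^2$. Cauchy's estimate and a Neumann series show that $\mathsf A^{-1}$ and $D_\phi\gamma$ are holomorphic and bounded on a smaller ball of fixed radius. So is the last term of \eqref{eq:ham}, because $\|z_0^2\|_{L^1}\le C$.

Picard iteration now gives a bounded holomorphic solution on a disc of fixed radius about $t_0$. By uniqueness it extends $(\Phi,\pi)$, and these extensions agree on overlaps.
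\end{proof}

Let $H=H^1(0,1)$ be the space of functions of \emph{time}, with norm $|\cdot|$, and let $H_0=\{b\in H:b(0)=0\}$. We regard $\varphi(x)=\Phi(x,\cdot)-x$ and $p(x)=1+\varphi'(x)$ as $H$-valued functions of $x$.

\begin{lemma}\label{lem:net}
For small dyadic $h>0$ there is an explicit set $\cN\subset H_0$ of at most $\exp(C\log^2(1/h))$ rational polynomials of degree $O(\log(1/h))$, containing $0$, with the following property. For every minimizer as in Theorem \ref{th:analytic} and every $x$, both $\varphi(x)$ and $p(x)-1$ lie within $Ch^2$ of $\cN$.
\end{lemma}

\begin{proof}
Since $H^2\subset C^1$, the functions $\Phi_t(x,\cdot)$ and $p_t(x,\cdot)$ are bounded and holomorphic on a fixed neighborhood of $[0,1]$. By Bernstein's theorem their $j$th Chebyshev coefficients are at most $Ce^{-cj}$. Let $\cN$ consist of the primitives of the Chebyshev sums of degree at most $C\log(1/h)$ with coefficients in $h^3\Z\cap[-C,C]$.
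\end{proof}

\section{A globally convergent scheme}\label{sec:alg}
A \emph{signal with $n$ samples} is a function that is constant on each of the $n$ equal cells of $(0,1)$. As $d_{HV}$ is $1$-Lipschitz with respect to $L^2$, we may assume that the samples are rational numbers with $O(\log(n/\delta))$ bits.

\begin{theorem}\label{th:alg}
Fix $M$ and rational $\kappa,\veps>0$, $\lambda\ge0$. There is a deterministic algorithm that, given $\delta\in(0,\frac12]$ and signals $f_0,f_1$ with $n$ samples and $L^2$ norm at most $M$, runs in time $n^6\exp(C\log^2(1/\delta))$ and returns
\begin{enumerate}
\item[(i)] a number within $\delta$ of $d_{HV}(f_0,f_1)$;
\item[(ii)] an admissible flow whose path \eqref{eq:zf} has action at most $d_{HV}^2(f_0,f_1)+\delta$.
\end{enumerate}
\end{theorem}

Only the final map $\psi$ has to be resolved at the scale of the samples. We therefore use a fine mesh for $\psi$ and a coarse mesh for the trajectories. This keeps the exponent of $n$ independent of $\delta$.

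\subsection{The discrete problem}
Since $(p_t/p)_x=(p_x/p)_t$, formulas \eqref{eq:E} and \eqref{eq:gamma} give
\begin{equation}\label{eq:local}
\cE=\int_0^1Q_{p}(p')+G(\varphi,p)+\frac{(f_1\circ\psi-f_0)^2}{w(p)}\dd x,
\end{equation}
where
\[
Q_p(b)=\veps\int_0^1\frac{[(b/p)_t]^2}{p}\dd t,\qquad G(\varphi,p)=\int_0^1\kappa\varphi_t^2p+\lambda\frac{p_t^2}p\dd t,\qquad w(p)=\int_0^1\frac{\dd t}p .
\]
On bounded subsets of $H\times H$ on which $p$ is bounded away from zero, the form $Q_p$ and the functions $G$ and $1/w$ are Lipschitz in $(\varphi,p)$, and $Q_p(b)\asymp|b|^2$ for $b\in H_0$. Hence moving $(\varphi,p)$ by $O(h^{1/2})$, with $p'$ and $\psi$ unchanged, alters the integrand of \eqref{eq:local} by a factor $1+O(h^{1/2})$ and an additive $O(h^{1/2})$. We call this step \emph{freezing}.

The cheapest element of $H_0$ with final value $1$, and its cost, are
\[
e_p(t)=\frac{p(t)\int_0^tp}{p(1)\int_0^1p},\qquad q_p=\frac{\veps}{p(1)^2\int_0^1p}.
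\]
Indeed $Q_p(e_p,b)=q_p\,b(1)$ for $b\in H_0$, so that
\begin{equation}\label{eq:profile}
Q_p(e_p)=q_p,\qquad Q_p(b)\ge q_p\,b(1)^2 .
\end{equation}

Let $h$ be a small negative power of $4$. The coarse cells are $I_j=[x_j,x_{j+1}]$ with $x_j=jh$, and the fine mesh has size $k=h^4/n$. Fix a large constant $C_0$. A \emph{configuration} consists of the following data.
\begin{itemize}
\item A $C^1$ quadratic spline $\psi$ on the fine mesh, with $\psi(0)=0$ and $\psi(1)=1$, whose slopes at the knots lie in $kh\Z\cap[C_0^{-1},C_0]$.
\item Pairs $(\varphi_j,p_j)\in\cN\times(1+\cN)$ for $0\le j\le1/h$, with $|\varphi_j|,|p_j|\le C_0$ and $p_j\ge C_0^{-1}$.
\end{itemize}
They are required to satisfy
\begin{equation}\label{eq:constraints}
\varphi_0=\varphi_{1/h}=0,\qquad|\varphi_{j+1}-\varphi_j-h(p_j-1)|\le C_0h^{3/2},\qquad|p_j(1)-\psi'(x_j)|\le C_0h^2 .
\end{equation}
Write $Q_j,q_j,e_j,w_j$ for the quantities attached to $p_j$, and let $\beta_j=(p_{j+1}-p_j)/h$. The cost of the configuration is
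\[
\cC=\sum_j\int_{I_j}Q_j(\beta_j)+q_j\big(\psi''-\beta_j(1)\big)^2+G(\varphi_j,p_j)+\frac{(f_1\circ\psi-f_0)^2}{w_j}\dd x .
\]

\subsection{Comparison with the continuous problem}
\begin{lemma}\label{lem:down}
Some configuration has $\cC\le E+Ch^{1/2}$.
\end{lemma}

\begin{proof}
Take a minimizer. Choose $(\varphi_j,p_j)$ within $Ch^2$ of $(\varphi(x_j),p(x_j))$ by Lemma \ref{lem:net}, with $\varphi_0=\varphi_{1/h}=0$. By \eqref{eq:apriori}, $(\varphi,p)$ is within $Ch^{1/2}$ of $(\varphi_j,p_j)$ on $I_j$.

To discretize $\psi$, interpolate $\psi'$ linearly on the fine mesh and subtract a constant of size $O(k)$ to make the integral equal to $1$. The resulting nodal values $s_i$ satisfy $\frac12s_0+s_1+\dots+s_{1/k-1}+\frac12s_{1/k}=1/k$. Round the partial sums of this series down to $kh\Z$. This preserves the total and moves each $s_i$ by less than $2kh$. We obtain a spline $\tilde\psi$ with
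\[
\|\tilde\psi-\psi\|_\infty\le Ck,\qquad\|\tilde\psi'-\psi'\|_\infty\le Ck^{1/2},\qquad\|\tilde\psi''-\Pi\psi''\|_\infty\le4h,
\]
where $\Pi$ averages over fine cells. Thus $\tilde\psi$ and the pairs $(\varphi_j,p_j)$ form a configuration if $C_0$ is large. The squares of the jumps of $f_1$ sum to at most $4nM^2$. Each jump separates $\psi(x)$ from $\tilde\psi(x)$ only on a set of measure $O(k)$, and at most one jump does so for each $x$. Hence $\|f_1\circ\tilde\psi-f_1\circ\psi\|_{L^2}^2\le Cnk=Ch^4$.

Let $\bar\beta_j$ be the mean of $p'$ on $I_j$, so that $|\bar\beta_j-\beta_j|\le Ch$. By \eqref{eq:profile} and Jensen's inequality,
\[
\int_{I_j}Q_j(p')=\int_{I_j}Q_j(\bar\beta_j)+Q_j(p'-\bar\beta_j)\ge\int_{I_j}Q_j(\bar\beta_j)+q_j\big(\Pi\psi''-\bar\beta_j(1)\big)^2 .
\]
Freeze \eqref{eq:local} and insert this bound. Finally replace $\bar\beta_j$, $\Pi\psi''$ and $f_1\circ\psi$ by $\beta_j$, $\tilde\psi''$ and $f_1\circ\tilde\psi$. These are $O(h)$ perturbations in $L^2$ of the arguments of a bounded quadratic expression, so they cost $O(h)$.
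\end{proof}

\begin{lemma}\label{lem:up}
Every configuration with $\cC\le4M^2+1$ determines an explicit admissible flow with $\cE\le\cC+Ch^{1/2}$.
\end{lemma}

\begin{proof}
Let $p^{\rm lin}$ be the piecewise linear interpolant of the $p_j$, and put $y(x)=\psi'(x)-p^{\rm lin}(x)(1)$. Let $\bar y$ be the piecewise linear interpolant of $y$ on the coarse mesh. The bound on $\cC$ gives $h\sum|\beta_j|^2+\|y'\|_{L^2}^2\le C$, and \eqref{eq:constraints} gives $|\bar y|\le Ch^2$ and $|\bar y'|\le Ch$. On $I_j$ define
\[
\hat p(x)(t)=p^{\rm lin}(x)(t)+(y-\bar y)(x)\,e_j(t)+\bar y(x)\,t .
\]
Then $\hat p$ is continuous in $x$, equals $1$ at $t=0$ and $\psi'$ at $t=1$, and is within $Ch^{1/2}$ of $p_j$ on $I_j$. Summing \eqref{eq:constraints}, we get $\int_0^x(\hat p-1)=\varphi_j+O(h^{1/2})$ for $x\in I_j$. In particular $r=\int_0^1(\hat p-1)\dd x$ satisfies $|r|\le Ch^{1/2}$, and it vanishes at $t=0$ and $t=1$.

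Set $p=\hat p-r$ and $\Phi(x,\cdot)=\int_0^xp$. This flow is admissible and ends at $\psi$, and $(\varphi,p)$ is within $Ch^{1/2}$ of $(\varphi_j,p_j)$ on $I_j$. There $p'=\beta_j+(y'-\bar y')e_j+O(h)$. Since $\bar y'$ is the mean of $y'=\psi''-\beta_j(1)$ on $I_j$,
\[
\int_{I_j}Q_j\big(\beta_j+(y'-\bar y')e_j\big)=\int_{I_j}Q_j(\beta_j)+q_j(y'-\bar y')^2\le\int_{I_j}Q_j(\beta_j)+q_j(y')^2 .
\]
Freezing \eqref{eq:local} completes the proof.
\end{proof}

\begin{algorithm}[h]
\caption{Global minimization of the action.}\label{alg}
\begin{algorithmic}[1]
\State Choose $h\asymp\delta^4$ small enough, set $k=h^4/n$, and list $\cN$.
\State At a fine knot $x\in I_j$, call $(\varphi_j,p_j,\varphi_{j+1},p_{j+1},\psi(x),\psi'(x))$ a state.
\State Sweep the knots from left to right. For each state, store the least cost of a partial configuration ending in it, and a predecessor attaining this cost.
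\State Backtrack from the best state with $\psi(1)=1$ and $\varphi_{1/h}=0$. Return $\sqrt{\cC/2}$ and the flow of Lemma \ref{lem:up}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{th:alg}]
By Lemmas \ref{lem:down} and \ref{lem:up}, $|\min\cC-E|\le Ch^{1/2}$, and a configuration within $O(h)$ of optimal gives a flow with $\cE\le E+Ch^{1/2}$. For $h\le c\delta^4$ this yields (i) and (ii).

The constraints and the cost involve only consecutive states, so Algorithm \ref{alg} is a shortest path computation in a layered graph. There are $1/k$ layers and $O(1/(kh))$ slopes. The values of $\psi$ at the knots lie in $\frac12k^2h\Z\cap[0,1]$. A state and the next slope determine the next value of $\psi$, so the graph has $O(k^{-5}h^{-3}|\cN|^6)$ arcs.

It suffices to compute $q_j$ and $w_j$ to relative accuracy $h$, and $Q_j(\beta_j)$ and $G(\varphi_j,p_j)$ to accuracy $h$. Quadrature does this in time $h^{-O(1)}$. On a fine cell $f_0$ is constant, and $f_1\circ\psi$ has at most one jump, which is located by a quadratic equation. Thus every arc weight is found in time $(h^{-1}\log 2n)^{O(1)}$ with a total error of $O(h)$ along a near-optimal path. Lemma \ref{lem:net} gives the stated running time.
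\end{proof}

\section{The lower bound}\label{sec:hard}
A \emph{register program} has $K\ge2$ registers, which hold integers in $\{0,\dots,W-1\}$ and are initially $0$, and a sequence of $T\ge K$ instructions. Each instruction names two registers and has a nonempty list of \emph{labels}. A label specifies old and new values for these two registers. The program is \emph{feasible} if one can choose a label from each list so that, when the instructions are executed in order, the old values always agree with the current contents. We put
\[
L=\log W+K\log K\log T .
\]

\begin{theorem}\label{th:hard}
Fix rational $\kappa,\veps>0$ and $\lambda\ge0$ with $\lambda^2\ne4\kappa\veps$. From a register program one can compute, in time $2^{O(L)}$, signals $f_0,f_1$ with $n=2^{O(L)}$ samples and $L^2$ norm at most $1$, and rational numbers $d_0$ and $\delta=2^{-O(L)}$, such that
\[
d_{HV}(f_0,f_1)<d_0-\delta\ \text{ if the program is feasible},\qquad d_{HV}(f_0,f_1)>d_0+\delta\ \text{ otherwise}.
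\]
\end{theorem}

\begin{corollary}\label{cor:hard}
Suppose that, for such parameters and some $\alpha\in[1,2)$, the distance between signals of norm at most $1$ can be computed to accuracy $\delta$ in time $n^{O(1)}\exp(O(\log^\alpha(1/\delta)))$.
\begin{enumerate}
\item[(i)] Every problem solvable nondeterministically in time $N^{O(1)}$ with $N$ bits of work space is solvable deterministically in time $2^{O((\sqrt N\log N)^\alpha)}$. This includes the satisfiability of CNF formulas with $N$ variables and $N^{O(1)}$ clauses.
\item[(ii)] If $\alpha=1$, then $\mathrm{FPT}=\mathrm W[1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Split the work tape into about $\sqrt N/\log N$ blocks, each stored in one register. A further control register stores the state and the head positions. Cycle through the blocks $N^{O(1)}$ times. The instruction for a block acts on it and on the control register. It performs a move of the machine if the work head is in that block and the machine has not halted, and otherwise it does nothing. A last instruction requires an accepting state. Here $L=O(\sqrt N\log N)$.

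(ii) To find a $K$-clique in a graph with $W$ vertices, load arbitrary vertices into $K$ registers and test every pair for adjacency. Then $2^{O(L)}\le W^{O(1)}\exp(O(K\log^2K))$. The clique problem is $\mathrm W[1]$-complete \cite{DF}.
\end{proof}

The signals in Theorem \ref{th:hard} force the geodesic to stay near a fixed background path. Small features of the signals then act on it as forces. Because the background moves, forces at different places interact through functions of time, and $K$ Legendre coefficients of these functions serve as registers. We first study this interaction, then encode the program, and construct the signals last.

\subsection{The background path.}
Write $\veps z^2-\lambda z+\kappa=\veps(z-\omega_1^2)(z-\omega_2^2)$. The numbers $\omega_1^2,\omega_2^2$ are distinct, and either both positive or nonreal and conjugate. Set
\[
S_j(x)=\frac{\sinh\omega_jx}{\omega_j},\qquad\sigma_j(x)=\frac{\sinh\omega_j(1-x)}{\sinh\omega_j},\qquad\nu_0=\frac1{\veps(\omega_2^2-\omega_1^2)} .
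\]
The sine basis diagonalizes the norm of $V$, and $S_j(x)\sigma_j(y)$, for $x\le y$, is the Dirichlet Green's function of $-\partial_x^2+\omega_j^2$. By partial fractions, the reproducing kernel of $V$ is, for $x\le y$,
\begin{equation}\label{eq:green}
\mathsf G(x,y)=\nu_0\big(S_1(x)\sigma_1(y)-S_2(x)\sigma_2(y)\big)=a_0(x)g(y)+a(x)b(y).
\end{equation}
The functions
\[
g=\nu_0(\sigma_1-\sigma_2),\qquad a=\nu_0(S_1-S_2),\qquad b=\tfrac12(\sigma_1+\sigma_2),\qquad a_0=\tfrac12(S_1+S_2)
\]
are real. Since $g=\partial_x\mathsf G(0,\cdot)$, we have $\langle g,u\rangle_V=u'(0)$ for $u\in V$. In particular $g'(0)=\|g\|_V^2>0$. Fix $x_0\le\frac14$, the reciprocal of an integer, with $g>0$ on $(0,4x_0]$, and let $\bJ=[x_0,2x_0]$.

The background velocity is $\bar v=\theta g$, where $\theta>0$ is small and will be chosen later. Bars will denote the quantities attached to $\bar v$. For $U\in\cV$ and $x\in\bJ$ define
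\[
\xi_U(x)=\int_0^1\frac Ug\big(\bar\Phi(x,t),t\big)\dd t=\langle R_x,U\rangle,\qquad\text{where } R_x(\cdot,t)=\frac{\mathsf G(\cdot,\bar\Phi(x,t))}{g(\bar\Phi(x,t))}.
\]
For a finitely supported signed measure $\mu$ on $\bJ$, with total variation $|\mu|$, let $R_\mu=\int R_x\dd\mu$. Then $\langle R_\mu,g\rangle=\mu(\bJ)$. Since $\mathsf G(\cdot,y)$ is bounded in $W^{3,\infty}$,
\begin{equation}\label{eq:xi}
\|\xi_U\|_{H^2(\bJ)}\le C\|U\|,\qquad\|\xi_{R_\mu}\|_{W^{3,\infty}(\bJ)}\le C|\mu| .
\end{equation}
Given $\zeta\in H^2_0(\bJ)$, define $U^\zeta(\bar\Phi(x,t),t)=g(\bar\Phi(x,t))\zeta(x)$ for $x\in\bJ$, and $U^\zeta=0$ elsewhere. It satisfies
\begin{equation}\label{eq:lift}
\xi_{U^\zeta}=\zeta,\qquad\|U^\zeta\|\le C\|\zeta\|_{H^2},\qquad\langle U^\zeta,g\rangle=0 .
\end{equation}
Finally let $A=a/g$ and $B=b/g$. If $\mu$ lies to the left of $\mu'$ and $\mu'(\bJ)=0$, then \eqref{eq:green} gives
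\begin{equation}\label{eq:pair}
\langle R_\mu,R_{\mu'}\rangle=\int_0^1\Big(\int A(\bar\Phi(x,t))\dd\mu(x)\Big)\Big(\int B(\bar\Phi(y,t))\dd\mu'(y)\Big)\dd t .
\end{equation}

The next lemma will let us prescribe the two factors independently. Let $D=g\,\partial_x$, so that $\partial_t$ acts as $\theta D$ along the background flow.

\begin{lemma}\label{lem:indep}
Let $K\ge2$ and $\phi=c_*+\sum_{k=0}^{K-1}(c_k^AD^kA+c_k^BD^kB)$, where the largest coefficient has modulus $1$. For every interval $J\subset\bJ$ of length $\ell$,
\[
\sup_J|\phi|\ge\exp\big(-CK\log K\log(K/\ell)\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of roots.} The functions above do not depend on the signs or the order of $\omega_1,\omega_2$. We choose these, and a point $x_*\in\mathbb C$, so that $|\omega_1|\le|\omega_2|$ and
\[
\operatorname{Re}(\omega_2x_*)>\operatorname{Re}(\omega_1x_*)>0,\qquad\Theta:=\frac{\sinh^2\omega_2}{\omega_2}-\frac{\sinh^2\omega_1}{\omega_1}\ne0 .
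\]
For real roots take $0<\omega_1<\omega_2$ and $x_*=1$. Otherwise $\omega_1,\omega_2$ have equal modulus and are linearly independent over $\mathbb R$. Then $x_*$ exists for either sign of $\omega_1$, and at least one sign gives $\Theta\neq0$.

\emph{Step 2: exponential sums.} Let $u[\nu]$ denote the coefficient of $e^{\nu x}$ in an exponential sum $u$, and let $[\![u]\!]$ be the sum of the moduli of its terms at $x$. Put $\cT u=gu'-g'u$. For $F\in\{A,B\}$ the functions $u_k^F=gD^kF$ satisfy $u_{k+1}^F=\cT u^F_k$, with $u_0^A=a$ and $u_0^B=b$. Moreover
\[
\cT e^{\nu x}=\sum_{\nu'\in\{\pm\omega_1,\pm\omega_2\}}g[\nu'](\nu-\nu')e^{(\nu+\nu')x}.
\]
Hence the frequencies of $u_k^F$ are sums of $k+1$ of the numbers $\pm\omega_j$. On sums with such frequencies $\cT$ multiplies $[\![\cdot]\!]$ by at most $(k+2)|\omega_2|[\![g]\!]$. In particular
\begin{equation}\label{eq:growth}
|u_k^F(x)|\le(k+1)!\,C^{k+1}e^{C(k+1)|x|}\qquad\text{for } x\in\mathbb C .
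\end{equation}

The frequencies $\pm2\omega_j$ cancel in $\cT a$ and $\cT b$. The leading terms of $u_1^F$ in the directions $\pm x_*$ are therefore $\pm(\omega_1-\omega_2)\beta_\pm^Fe^{\pm(\omega_1+\omega_2)x}$, where
\[
\beta^F_\pm=g[\pm\omega_2]\,u_0^F[\pm\omega_1]-g[\pm\omega_1]\,u_0^F[\pm\omega_2].
\]
Using $\sigma_j[\pm\omega_j]=\mp e^{\mp\omega_j}/(2\sinh\omega_j)$, we find $\beta_\pm^B=-\nu_0\,\sigma_1[\pm\omega_1]\,\sigma_2[\pm\omega_2]\ne0$ and
\[
\frac{\beta_\pm^A}{\beta_\pm^B}=\nu_0\Big(e^{\pm\omega_2}\frac{\sinh\omega_2}{\omega_2}-e^{\pm\omega_1}\frac{\sinh\omega_1}{\omega_1}\Big).
\]
The two ratios differ by $2\nu_0\Theta$. Thus the $2\times2$ matrix $(\beta_\pm^F)$ is invertible.

\emph{Step 3: a lower bound on a large disc.} Let $X=C_1\log K$ with $C_1$ large, and $\Omega=e^{X\omega_2x_*}$. Choose points $x_\pm=\pm Xx_*+O(1)$ with $\pm g[\pm\omega_2]e^{\pm\omega_2x_\pm}=\Omega$. On the segments $x=x_\pm\pm is/\omega_2$, $0\le s\le2\pi$, we claim that for $1\le k\le K$
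\begin{equation}\label{eq:asym}
u_k^F(x)=\frac{(\omega_1-\omega_2)e^{\pm\omega_1x}}{g[\pm\omega_2]}\;t_k\Omega^ke^{iks}\Big(\beta_\pm^F+O(K^Ce^{-cX})\Big),\qquad t_k=\prod_{j=0}^{k-2}(j\omega_2+\omega_1).
\end{equation}
The main term comes from choosing $\nu'=\pm\omega_2$ in each application of $\cT$ to the leading term of $u_1^F$. Let $\epsilon_k$ be $[\![\cdot]\!]$ of all other terms, divided by the modulus of the factor in front of the bracket. On the segments, the other terms of $g$ are smaller than its leading term by a factor $O(e^{-cX})$. Also $(k+2)|\omega_2|\le(1+C/k)|t_{k+1}/t_k|$. Hence $\epsilon_1\le Ce^{-cX}$ and
\[
\epsilon_{k+1}\le(1+C/k)(1+Ce^{-cX})(\epsilon_k+Ce^{-cX}),
\]
which proves the claim.

Now let $u=g\phi$. Since $\cT g=0$, we have $\cT u=\sum_{k=1}^K\sum_Fc^F_{k-1}u_k^F$. Let $Z=\max_{k,F}|t_k\Omega^kc_{k-1}^F|$. Divide $\cT u$ by the first factor in \eqref{eq:asym}, whose modulus is at least $c$. On both segments take the Fourier coefficient in $s$ of the order $k$ at which $Z$ is attained. Inverting $(\beta^F_\pm)$ gives
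\[
Z\le C\sup_{|x|\le CX}|\cT u|+CK^{C+1}e^{-cX}Z .
\]
For $C_1$ large the last term is absorbed, and $|t_k\Omega^k|\ge1$. By Cauchy's estimate, $\max|c_k^F|\le K^C\sup_{|x|\le R}|u|$ for some $R=O(\log K)$. We bound $c_*$ by evaluating $u$ at $x_0$ and using \eqref{eq:growth}. It follows that $\sup_{|x|\le R}|u|\ge K^{-CK}$.

\emph{Step 4: return to $J$.} Let $m(\varrho)$ be the maximum of $|u|$ on the ellipse with foci at the ends of $J$ whose semi-axes sum to $\varrho\ell/2$. Hadamard's three circles theorem, applied after the Joukowski map, shows that $\log m$ is convex in $\log\varrho$ for $\varrho\ge1$. For $\varrho_1=CR/\ell$ the ellipse surrounds the disc $|x|\le R$, so $m(\varrho_1)\ge K^{-CK}$. By \eqref{eq:growth}, $m(2\varrho_1)\le K^{CK}$. Convexity gives $\log m(1)\ge-CK\log K\log\varrho_1$, and $m(1)=\sup_J|g\phi|$.
\end{proof}

\subsection{Encoding the program.}
For a label $s$ of instruction $i$, let $o_i^s\in\Z^K$ hold its old values and $d_i^s\in\Z^K$ its new values minus its old values. The entries at the other registers are zero. Let $\mathsf P_i$ be the projection onto the two registers of instruction $i$, and let $\mathsf N_j=\sum_{l>j}\mathsf P_l$. For a choice of labels $\bs=(s_1,\dots,s_T)$ we omit the superscripts and define
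\[
\operatorname{Pen}(\bs)=\sum_j\Big|\mathsf P_j\sum_{i<j}d_i-o_j\Big|^2=\sum_j\big(|o_j|^2+d_j\cdot\mathsf N_jd_j\big)-2\sum_{i<j}d_i\cdot e_j,\qquad e_j=o_j-\mathsf N_jd_j .
\]
This is a nonnegative integer, and it vanishes exactly when $\bs$ witnesses feasibility.

Let $\ell=x_0/(2T+1)$ and $J_i=[x_0+(2i-1)\ell,\,x_0+2i\ell]$ for $1\le i\le T$. The \emph{nodes} are the points of $\rho\Z$ in these intervals, where $\rho=2^{-\lceil C_2L\rceil}\ell$ and $C_2$ is large.

\begin{lemma}\label{lem:forces}
One can choose $\theta$, smaller than any prescribed constant, and measures $\mu_i^s$ on the nodes of $J_i$, with mass zero and $|\mu_i^s|\le2^{O(L)}$, such that
\[
\big|\langle R_{\mu_i^s},R_{\mu_j^{s'}}\rangle-d_i^s\cdot e_j^{s'}\big|\le\frac1{8T^2}\qquad\text{for all } i<j\text{ and all labels } s,s'.
\]
\end{lemma}

\begin{proof}
Let $\mathsf p$ and $\mathsf q$ be the polynomials of degree less than $K$ whose coordinates in the orthonormal Legendre basis of $L^2(0,1)$ are $d_i^s$ and $e_i^s$. Their derivatives at $0$ are at most $2^{O(L)}$. We require $\mu=\mu_i^s$ to satisfy
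\[
\int\dd\mu=0,\qquad\int D^kA\dd\mu=\theta^{-k}\mathsf p^{(k)}(0),\qquad\int D^kB\dd\mu=\theta^{-k}\mathsf q^{(k)}(0)\qquad\text{for }0\le k<2K .
\]
Apply Lemma \ref{lem:indep} with $2K$ in place of $K$. By \eqref{eq:growth} the functions $\phi$ there are $K^{CK}$-Lipschitz on $\bJ$. So, if $C_2$ is large, their maximum over the nodes of $J_i$ is at least $2^{-O(L)}$. The matrix of our linear system therefore has full row rank and smallest singular value at least $2^{-O(L)}$. Its solution of least Euclidean norm has $|\mu|\le\theta^{-K}2^{O(L)}$.

Taylor's formula in $t$ and \eqref{eq:growth} give, for $0\le t\le 1$,
\[
\Big|\int A(\bar\Phi(x,t))\dd\mu-\mathsf p(t)\Big|+\Big|\int B(\bar\Phi(x,t))\dd\mu-\mathsf q(t)\Big|\le(C\theta)^{2K}|\mu|\le\theta^K2^{O(L)} .
\]
The implied constants do not depend on $\theta$. Take $\theta=2^{-\lceil C_3L/K\rceil}$ with $C_3$ large and apply \eqref{eq:pair}.
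\end{proof}

Let $c_i^s=\|R_{\mu_i^s}\|^2+|o_i^s|^2+d_i^s\cdot\mathsf N_id_i^s\ge0$ and $R_\bs=\sum_iR_{\mu_i^{s_i}}$. Then $R_\bs\perp g$. Completing the square shows that
\begin{equation}\label{eq:Fs}
F_\bs(U):=\|U\|^2+\sum_i\Big(c_i^{s_i}-2\int\xi_U\dd\mu_i^{s_i}\Big)\quad\text{satisfies}\quad\big|F_\bs(U)-\|U-R_\bs\|^2-\operatorname{Pen}(\bs)\big|\le\tfrac18 .
\end{equation}

Features of signals will only give us potentials that depend on one value $\xi_U(x)$ at a time. We thus need a way to make all nodes of $J_i$ use the same label. We do so by storing the label in a tiny constant offset of $\xi_U$.

\begin{lemma}\label{lem:wire}
There are $\Lambda_*=2^{O(L)}$, a set $\Gamma\subset\bJ$ with gaps at least $1/\Lambda_*$, and $\Lambda_*$-Lipschitz functions $P_x$, $x\in\Gamma$, supported in $[-\Lambda_*,\Lambda_*]$, such that
\[
F(U)=\|U\|^2+\sum_{x\in\Gamma}P_x(\xi_U(x))
\]
satisfies $\inf_{U\perp g}F\le\frac14$ if the program is feasible, and $\inf_\cV F\ge\frac34$ otherwise.
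\end{lemma}

\begin{proof}
\emph{Step 1: the potentials.} Let $\Lambda=2^{O(L)}$ be a large integer that bounds $1/\rho$, $T$, the number of labels, the $c_i^s$, and $\sum_{i,x}\max_s|\mu_i^s(\{x\})|$. Identify the labels of each instruction with integers in $[1,\Lambda]$. Put
\[
m=\Lambda^4/\rho,\qquad Q=2m^3,\qquad\Delta=\Lambda^{-6}Q^{-2},\qquad\eta=\Delta/4 .
\]
Let $\cQ$ be the set of polynomials of degree at most $2$ with coefficients in $Q^{-1}\Z\cap[-\Lambda^2,\Lambda^2]$. Let $m'=2^{O(L)}$ be a sufficiently large multiple of $m$, and let $\Gamma$ consist of the points of $\Z/m'$ in $\bigcup J_i$. For $x\in\Gamma\cap J_i$ define
\[
P_x(y)=\min_{q\in\cQ,\ s}\Big(m'^3\,|y-q(x)-s\Delta|-2\mu_i^s(\{x\})\,y+c_i^s\mathbf 1_{\{x=\min J_i\}}\Big).
\]
By \eqref{eq:xi}, $F(U)\ge\|U\|^2-C\Lambda\|U\|$. This bound survives if each $P_x$ is multiplied by a cutoff with values in $[0,1]$ that equals $1$ on $[-\Lambda^2,\Lambda^2]$. For either version, $F(U)\le1$ forces $\|U\|\le C\Lambda$, and then the two versions agree at $U$. So we may argue with the uncut potentials.

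\emph{Step 2: labels are separated.} Let $q,\tilde q\in\cQ$ and suppose that $|(q-\tilde q)(x)+(s-\tilde s)\Delta|\le2\eta$. We claim that $s=\tilde s$ if $x$ is a node, and also if $|(q-\tilde q)'(x)|\le2\eta$.

Write $(q-\tilde q)(x)=(k_2x^2+k_1x+k_0)/Q$ with integers $k_j$. At a node this value lies in $(\rho^2/Q)\Z$. In the second case, if $k_2=0$ then $k_1=0$ and the value lies in $\Z/Q$. If $k_2\ne0$, then
\[
(q-\tilde q)(x)=\frac{4k_2k_0-k_1^2}{4k_2Q}+\frac{Q\,(q-\tilde q)'(x)^2}{4k_2},
\]
and the last term has modulus at most $\eta$. In every case $(q-\tilde q)(x)$ is within $\eta$ of a number $y$ with either $y=0$ or $|y|\ge(8Q^2\Lambda^2)^{-1}>2\Lambda\Delta$. Since $|y+(s-\tilde s)\Delta|\le3\eta<\Delta$, the claim follows.

\emph{Step 3: feasible programs.} Suppose $\operatorname{Pen}(\bs)=0$ and let $\xi=\xi_{R_\bs}$, so that $\|\xi\|_{W^{3,\infty}}\le C\Lambda$. Round $\xi(x_0)$ and $\xi'(x_0)$ to $\Z/m$. On each cell of the mesh $\Z/m$, replace $\xi''$ by a constant in $\Z/m$ within $C\Lambda/m$ of it. Integrating twice gives a $C^1$ spline $\tilde\xi$ whose pieces belong to $\cQ$, with $\|\tilde\xi-\xi\|_{W^{2,\infty}}\le C\Lambda/m$.

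Using cutoffs in the gaps between the intervals, choose $\zeta\in H_0^2(\bJ)$ that equals $\tilde\xi-\xi+s_i\Delta$ on each $J_i$, with
\[
\|\zeta\|_{H^2}\le CT^2(\Lambda/m+\Lambda\Delta)\le C/\Lambda .
\]
By \eqref{eq:lift}, $U=R_\bs+U^\zeta$ is orthogonal to $g$, and $\xi_U=\tilde\xi+s_i\Delta$ on $J_i$. Hence $F(U)\le F_\bs(U)\le\|U^\zeta\|^2+\frac18\le\frac14$.

\emph{Step 4: the converse.} Suppose $F(U)<\frac34$. Let $\xi=\xi_U$, and let $(q_x,s_x)$ attain the minimum in $P_x(\xi(x))$. As in Step 1, $\|\xi\|_{H^2}\le C\Lambda$ and
\[
|\xi(x)-q_x(x)-s_x\Delta|\le C\Lambda^2m'^{-3}\le m'^{-2}.
\]
Among any $\Lambda|\cQ|+1$ consecutive points of $\Gamma\cap J_i$, two share a pair $(q,s)$. Between them the derivative of $\xi-q-s\Delta$ is somewhere at most $2/m'$ in modulus. Its second derivative is at most $C\Lambda^2$ in $L^2$. On the interval spanned by these consecutive points, the function and its derivative are therefore $O(\Lambda^2(\Lambda|\cQ|/m')^{1/2})$. This is below $\eta$ when $m'$ is large. Thus $J_i$ is covered by the closed sets
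\[
Z_s=\{x\in J_i:\ |\xi(x)-q(x)-s\Delta|\le\eta\ \text{ and }\ |\xi'(x)-q'(x)|\le\eta\ \text{ for some } q\in\cQ\}.
\]
By Step 2 these sets are disjoint. As $J_i$ is connected, $J_i=Z_{s_i}$ for a single label $s_i$. By Step 2 again, $s_x=s_i$ at every node of $J_i$. Dropping the nonnegative terms with the factor $m'^3$, we get $\frac34>F(U)\ge F_\bs(U)\ge\operatorname{Pen}(\bs)-\frac18$. So $\operatorname{Pen}(\bs)=0$.
\end{proof}

\subsection{Construction of the signals.}
It remains to realize $F$ as the leading nonconstant term of $\cE$.

\begin{lemma}\label{lem:signals}
Let $F$ be as in Lemma \ref{lem:wire}, with $\theta$ small enough. For $\tau=\Lambda_*^{-C_4}$ with $C_4$ large, there are explicit piecewise Lipschitz functions $f_0,f_1$ of $L^2$ norm at most $\frac34$, and an explicit number $E_0$, such that
\[
\inf_\cV F-\tfrac1{10}\le\tau^{-2}(E-E_0)\le\inf_{U\perp g}F+\tfrac1{10}.
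\]
\end{lemma}

\begin{proof}
Let $Y$ be a primitive of $1/g$ on $(0,4x_0]$, and let $\varpi=\bar\psi'(0)=e^{\theta g'(0)}$. Define
\begin{gather*}
f_0^{\rm b}=\tfrac14\tau^{-3}\mathbf 1_{[0,\tau^6]},\qquad f_1^{\rm b}=\tfrac14\tau^{-3}\mathbf 1_{[0,\varpi\tau^6]},\qquad f_0^{\rm p}=\tau^{1/4}\sum_{x\in\Gamma}\mathbf 1_{[x,x+\tau^{3/2}]},\\
f_1^{\rm p}(y)=-\tfrac12\tau^{1/4}\sum_{x\in\Gamma}\bar w(x)\,P_x\Big(\frac{Y(y)-Y(x)-\theta}\tau\Big)\quad\text{for } y\in(0,4x_0],
\end{gather*}
with $f_1^{\rm p}=0$ elsewhere. Let $f_i=f_i^{\rm b}+f_i^{\rm p}$. The summands of $f_1^{\rm p}$ have disjoint supports of length $O(\Lambda_*\tau)$. Hence $\|f_i^{\rm p}\|_{L^2}^2\le\Lambda_*^C\tau^{3/2}$, and the bound on the norms follows.

Fix $r_0>0$ such that $\|v\|\le r_0$ implies $|\Phi(x,t)-x|\le x_0/2$ and $\frac12\le p\le2$. Assume that $\theta\|g\|\le r_0/2$. Consider any $v=\bar v+\tau U$ with $\|v\|\le r_0$. Gronwall's inequality gives
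\begin{equation}\label{eq:gronwall}
\|\Phi-\bar\Phi\|_\infty+\|p-\bar p\|_\infty\le C\tau\|U\| .
\end{equation}
The two parts of $f_1\circ\psi-f_0$ have disjoint supports, so we treat them separately.

\emph{The boundary part.} We have $\psi'(0)=\varpi\exp(\tau\langle g,U\rangle)$, and $\psi'$ is uniformly $\frac12$-H\"older. The contribution $\mathcal B$ of this part to $\cE$ therefore satisfies
\[
\mathcal B\asymp\tau^{-6}|\psi(\tau^6)-\varpi\tau^6|=|\psi'(0)-\varpi|+O(\tau^3),\qquad|\psi'(0)-\varpi|\asymp\tau|\langle g,U\rangle| .
\]
Also $\|v\|^2=\|\bar v\|^2+2\theta\tau\langle g,U\rangle+\tau^2\|U\|^2$. So, for $\theta$ below a fixed constant,
\begin{equation}\label{eq:bdry}
\|v\|^2+\mathcal B\ge\|\bar v\|^2+\tau^2\|U\|^2-C\tau^3,\quad\text{with equality up to } O(\tau^3)\text{ if } U\perp g .
\end{equation}

\emph{The squares.} Let $S(v)=\int\big((f_0^{\rm p})^2+(f_1^{\rm p}\circ\psi)^2\big)/w\dd x$. Substitute $y=\psi(x)$ in the second term. By \eqref{eq:gronwall}, the weights $1/w$ and $(1/(w\psi'))\circ\psi^{-1}$ differ from their background values by $O(\tau\|U\|)$. Hence $|S(v)-S(\bar v)|\le\Lambda_*^C\tau^{5/2}\|U\|$.

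\emph{The cross term.} For $x\in\Gamma$ and $x'\in[x,x+\tau^{3/2}]$, integration along the trajectory and \eqref{eq:gronwall} give
\[
\frac{Y(\psi(x'))-Y(x)-\theta}\tau=\frac{Y(x')-Y(x)}\tau+\int_0^1\frac Ug(\Phi(x',t),t)\dd t=\xi_U(x)+O\big(\tau^{1/2}(1+\|U\|^2)\big).
\]
Moreover $w(x')=\bar w(x)+O(\tau^{3/2}+\tau\|U\|)$. If $\|U\|^2\le\tau^{-1/2}$, only the summand of $f_1^{\rm p}$ indexed by $x$ can be nonzero at $\psi(x')$, and we obtain
\[
-2\int\frac{f_0^{\rm p}\,(f_1^{\rm p}\circ\psi)}w\dd x=\tau^2\sum_{x\in\Gamma}P_x(\xi_U(x))+O\big(\Lambda_*^C\tau^{5/2}(1+\|U\|^2)\big).
\]
If $\|U\|^2>\tau^{-1/2}$ the same estimate holds, since both main terms are $O(\Lambda_*^C\tau^2)$.

Set $E_0=\|\bar v\|^2+S(\bar v)$. Together with \eqref{eq:bdry}, these estimates show that
\begin{equation}\label{eq:expand}
\tau^{-2}(\cE(v)-E_0)\ge F(U)-\Lambda_*^C\tau^{1/2}(1+\|U\|^2),
\end{equation}
with equality up to an error of the same order if $U\perp g$. Note that $|F(U)-\|U\|^2|\le\Lambda_*^3$.

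A minimizer of $\cE$ has $\|v\|^2\le\cE(\bar v)\le r_0^2$. Then \eqref{eq:expand} and $\cE(v)\le\cE(\bar v)$ give $\|U\|^2\le C\Lambda_*^3$, which proves the lower bound. Almost minimizers of $F$ on $g^\perp$ also have $\|U\|^2\le C\Lambda_*^3$, and hence $\|\bar v+\tau U\|\le r_0$. This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hard}]
By Lemmas \ref{lem:wire} and \ref{lem:signals}, $E\le E_0+0.35\tau^2$ if the program is feasible, and $E\ge E_0+0.65\tau^2$ otherwise. The sup norms, Lipschitz constants and numbers of jumps of $f_0,f_1$ are $2^{O(L)}$. Sampling on $n=2^{O(L)}$ cells and rounding therefore moves them by at most $\tau^3$ in $L^2$, and changes $E$ by $O(\tau^3)$. Let $\delta\asymp\tau^3$, and let $d_0$ be a rational number within $\delta$ of $(E_0/2+\tau^2/4)^{1/2}$.

All finite sets in the construction have $2^{O(L)}$ elements, and all real numbers are needed to accuracy $2^{-O(L)}$. These numbers are values of explicit exponential sums and their quotients, of the flow of $\theta g$, and of integrals of such functions, or solutions of linear systems with condition number $2^{O(L)}$. Euler's method, quadrature and Gaussian elimination compute them in time $2^{O(L)}$.
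\end{proof}

\end{document}
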